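# Non-factorisable NNLO QCD corrections to Higgs plus single top production at high energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the non-factorisable next-to-next-to-leading order QCD correction to $t$-channel $tH$ production, at leading power in the high-energy limit. To our knowledge this is the first two-loop result for the process. The helicity amplitudes are given as one-fold integrals, with full dependence on the top, Higgs and $W$ masses and on the phase of the top Yukawa coupling. After integration over transverse momenta, the correction cancels in the squares of the two Born topologies. It survives in their destructive interference, which it always weakens. In the standard model the asymptotic partonic rate rises by about 2.5% when the top quark takes half of the bottom-quark momentum, and by more than 10% when it takes a quarter. Finally, we derive the dependence on the CP-mixing angle and show that the correction cannot fake the azimuthal asymmetry that signals CP violation.

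## 1 Introduction

As measurements of the Higgs couplings at the LHC become more precise, rare production modes gain in importance. Higgs production with a single top quark has a special place among them. Emission from the top quark and emission from the $W$ boson almost cancel in the standard model (SM), so the rate depends strongly on the relative size and phase of the two couplings [1,2]. For the same reason, any radiative correction that acts differently on the two amplitudes is magnified.

The $t$-channel mode is known at next-to-leading order (NLO) in QCD [3,4]. Demartin, Maltoni, Mawatari and Zaro [4] gave predictions in the 4-flavour and 5-flavour (5F) schemes, with their uncertainties and their dependence on a CP-violating phase. NLO electroweak corrections were added in [5], and the soft-gluon terms at next-to-next-to-leading order (NNLO) were obtained from next-to-leading-logarithmic resummation in [6]. The 2026 report of the LHC Higgs Working Group still lists the process as known at NLO [7]. None of these calculations contains the two-loop amplitude.

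At NNLO, gluon exchange between the two quark lines contributes for the first time. Liu, Melnikov and Penin [8] showed that in vector boson fusion (VBF) this non-factorisable correction is enhanced by a Glauber phase and can be computed in the eikonal approximation. They found an effect of $-0.4\%$, and their work was extended in [9–11]. The correction is also known for single top production [12]. Closest to our problem is the study of Higgs pair production in VBF [13]. Its authors asked whether such gluons spoil the cancellations among Born diagrams, and found that they do not.

Our first aim is to compute this correction for $tH$ production, where we find that the cancellation is spoiled. We use the colour argument of [8] and the eikonal and light-front methods of [14,15]. The idea that a quark is displaced transversely when it radiates a colourless particle comes from the dipole description of Drell–Yan production [16]. What is new is the $tH$ amplitudes, the sum rules and the sign that follow from them, and the size of the effect. We then examine the consequences for the determination of the Yukawa phase.

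This is one gauge-invariant part of the NNLO correction, in one kinematic limit. We do not compute the factorisable part or hadronic cross sections, and the flavour-scheme uncertainty of [4] is not reduced. All numbers follow from the formulae below by elementary arithmetic.

Section 2 defines the correction and the limit. In sect. 3 we derive the amplitudes, the rates and the distributions. Section 4 deals with anomalous couplings and sect. 5 concludes. The integrals are evaluated in the appendix.

## 2 Main features

We work in the 5F scheme with a massless bottom quark and consider

$$q(p_1)+b(p_2)\to q'(p_3)+t(p_4)+H(p_5),\qquad \hat s=2p_1\cdot p_2 ,$$

with the interactions

$$\mathcal L=-\frac{m_t}{v}H\,\bar t\,(\kappa+i\tilde\kappa\gamma_5)\,t+\kappa_W\frac{2m_W^2}{v}H\,W^+_\mu W^{-\mu}. \tag{1}$$

We write $y=\kappa+i\tilde\kappa$, so that the SM has $y=\kappa_W=1$. The two Born diagrams will be called the top topology and the $W$ topology, after the particle that emits the Higgs boson.

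A single gluon connecting the two quark lines in the squared amplitude gives a vanishing colour trace. The non-factorisable NNLO correction consists of the terms with two such gluons, real or virtual. They all carry the colour factor $\mathrm{tr}(T^aT^b)\,\mathrm{tr}(T^aT^b)/N_c^2$, and three-gluon vertices drop out. The gluons can therefore be treated as abelian, with coupling [8]

$$\tilde\alpha^2=\frac{N_c^2-1}{4N_c^2}\,\alpha_s^2=\frac29\,\alpha_s^2 , \tag{2}$$

provided the term linear in $\tilde\alpha$ is discarded from the cross section.

Let $n=p_1/(p_1\cdot p_2)$. The top quark and the Higgs boson carry fractions $z=n\cdot p_4$ and $\bar z=1-z$ of the bottom-quark momentum. From their transverse momenta $\mathbf p_t$ and $\mathbf p_H$ we form

$$\mathbf q=\mathbf p_t+\mathbf p_H,\qquad \mathbf k=\mathbf p_t-z\mathbf q .$$

We take $\hat s\to\infty$ at fixed $z$, masses and transverse momenta. The invariant mass $m_{tH}$ stays finite, so both topologies contribute at leading power.

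In this limit the eikonal approximation applies [8,14,15]. A gluon that is not collinear to a given line sees it as one undeflected colour charge, whatever the masses and colourless emissions on that line. Such a charge does not radiate, and no gluon is collinear to both lines. Real emission is therefore power suppressed in the non-factorisable terms. So are hard loop momenta, which make the $W$ propagator of order $1/\hat s$. What remains is the exchange of virtual Glauber gluons. An analysis by regions for VBF is given in [10].

## 3 $t$-channel production

We first construct the amplitudes through two loops. We then integrate over transverse momenta, and finally return to the differential result.

### 3.1 Amplitudes

**Born level.** At leading power the light-quark current is $\hat s\,n^\mu$, and the $W$ propagator attached to it is proportional to $1/(\mathbf q^2+m_W^2)$. Set $P=p_4+p_5$ and $l=p_2-p_4$. In unitary gauge, the heavy-quark current contracted with $n$ is

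$$\frac1v\,\bar u(p_4)\left[m_t(yP_R+y^*P_L)\frac{(\not\!P+m_t)\not\!n}{P^2-m_t^2}+2\kappa_W\frac{m_W^2\not\!n+\bar z\,m_t}{l^2-m_W^2}\right]P_L\,u(p_2). \tag{3}$$

The term $\bar z m_t$ comes from the longitudinal part of the $W$ propagator, through the Dirac equation. The denominators are

$$P^2-m_t^2=\frac{\mathbf k^2+\varepsilon_t^2}{z\bar z},\qquad l^2-m_W^2=-\frac{\mathbf p_t^2+\varepsilon_W^2}{z},$$

where we define

$$\varepsilon_t^2=\bar z^2m_t^2+zm_H^2,\qquad \varepsilon_W^2=\bar zm_t^2+zm_W^2,\qquad M^2=\bar zm_t^2+2zm_W^2 . \tag{4}$$

We use light-front helicity spinors, $u_h(p)=(\not\!p+m)\not\!n\,u_h(p_2)/(2\sqrt{n\cdot p})$, and write $\hat k=k_x-ik_y$. Since $n^2=0$, we have $(\not\!P+m_t)\not\!n\,u_-(p_2)=2u_-(P)$, with $P$ put on shell by a shift along $n$. Up to a constant phase for $h=+$, the spinor products are as follows.

| | $h=-$ | $h=+$ |
|---|---|---|
| $\sqrt z\,\bar u_h(p_4)P_Lu_-(P)$ | $m_t$ | $\hat k$ |
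| $\sqrt z\,\bar u_h(p_4)P_Ru_-(P)$ | $zm_t$ | $0$ |
| $\sqrt z\,\bar u_h(p_4)u_-(p_2)$ | $m_t$ | $\hat p_t$ |
| $\sqrt z\,\bar u_h(p_4)\not\!n\,u_-(p_2)$ | $2z$ | $0$ |

The amplitude for top helicity $h$ is then $g^2\hat s\sqrt z\,\mathcal A_h/v$, with

$$\mathcal A_h^{(0)}=\frac{T_h(\mathbf k)-W_h(\mathbf p_t)}{\mathbf q^2+m_W^2}, \tag{5}$$

$$T_-=\frac{\bar zm_t^2(y^*+zy)}{\mathbf k^2+\varepsilon_t^2},\quad T_+=\frac{\bar zm_t\,y^*\hat k}{\mathbf k^2+\varepsilon_t^2},\quad W_-=\frac{\kappa_WM^2}{\mathbf p_t^2+\varepsilon_W^2},\quad W_+=\frac{\kappa_W\bar zm_t\,\hat p_t}{\mathbf p_t^2+\varepsilon_W^2}. \tag{6}$$

The phase space is $dz\,d^2\mathbf q\,d^2\mathbf k/(128\pi^5\hat sz\bar z)$. Including the flux and the spin average,

$$d\hat\sigma=\sigma_*\frac{m_W^2}{m_t^2}\,\frac{dz}{\bar z}\,\frac{d^2\mathbf q}{\pi}\,\frac{d^2\mathbf k}{\pi}\sum_h|\mathcal A_h|^2,\qquad \sigma_*=\frac{m_W^2m_t^2}{64\pi^3v^6}. \tag{7}$$

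**Gluon exchange.** We give the gluons a small mass $\lambda$ and proceed in three steps.

(i) On the light line, the sum over the orderings of the gluon and $W$ vertices turns the eikonal propagators into a factor $\delta(n\cdot\ell_i)$ for each gluon momentum $\ell_i$ [14]. Every exchanged momentum then has the form $\ell_i=\beta_in/2+\ell_{i\perp}$, and its propagator does not depend on $\beta_i$. The light quark thus acts as a source of gluon and $W$ fields that point along $n^\mu$ and are localised at light-front time $n\cdot x=0$. Their transverse profiles are $K_0(\lambda x)$ and $K_0(m_Wx)$, where $x$ is the distance from the light quark.

(ii) The numerators on the heavy line do not depend on the $\beta_i$. The longitudinal part of the internal $W$ propagator gives

$$\not\!l\,P_L=P_R\not\!p_b-(\not\!p_t-m_t)P_L-m_tP_L ,$$

where $p_b$ and $p_t$ are the adjacent quark momenta. The first two terms either vanish on an external spinor or cancel a quark propagator. In the latter case they cancel in pairs between neighbouring gluon attachments, because $b$ and $t$ have the same colour charge. The emission vertex is therefore still the constant matrix in (3).

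In both topologies, all the other vertices on the quark line contain $\not\!n$. Each quark propagator is next to at least one of them, so its numerator can be put on shell.

(iii) Each internal propagator on the heavy side has a fixed positive momentum fraction, $1$, $z$ or $\bar z$. It is proportional to $1/(\beta-\omega+i0)$, with $\omega$ independent of the $\beta_i$, and so it is retarded in light-front time.

Now give the external fields a small width in this time. By (ii) there are no instantaneous terms, so a splitting inside the fields contributes an amount that vanishes with the width. Only two histories remain:

- In the top topology, the splitting $t\to tH$ follows the absorption of the $W$. All gluons are absorbed by the parent quark.
- In the $W$ topology, the splitting $b\to tW$ precedes the fusion $WW\to H$. All gluons are absorbed by the final top quark.

For one gluon this is Cauchy's theorem: each discarded diagram has both of its poles in $\beta_1$ on the same side of the real axis.

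While crossing the fields, the quark keeps its helicity and its transverse position. The sum over orderings gives the eikonal factor $e^{i\phi}$. Up to an overall sign, which is immaterial at order $\tilde\alpha^2$,

$$\phi(x)=\frac{\tilde\alpha}{\pi}\int\frac{d^2\boldsymbol\ell\;e^{i\boldsymbol\ell\cdot\mathbf x}}{\boldsymbol\ell^2+\lambda^2}\;\xrightarrow{\lambda\to0}\;-\tilde\alpha\ln\frac{\lambda^2x^2e^{2\gamma_E}}{4}. \tag{8}$$

Let $\mathbf x_t$ and $\mathbf x_H$ be conjugate to $\mathbf p_t$ and $\mathbf p_H$, and set $\mathbf r=\mathbf x_t-\mathbf x_H$. The parent quark is at $\mathbf x_b=z\mathbf x_t+\bar z\mathbf x_H$, so that

$$\mathbf x_t=\mathbf x_b+\bar z\mathbf r,\qquad \mathbf x_H=\mathbf x_b-z\mathbf r,\qquad \mathbf q\cdot\mathbf x_b+\mathbf k\cdot\mathbf r=\mathbf q\cdot\mathbf x_H+\mathbf p_t\cdot\mathbf r .$$

Denoting unitary Fourier transforms by a tilde, we obtain through two loops

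$$\tilde{\mathcal A}_h=K_0(m_Wx_b)\,\tilde T_h(\mathbf r)\,e^{i\phi(x_b)}-K_0(m_Wx_H)\,\tilde W_h(\mathbf r)\,e^{i\phi(x_t)} . \tag{9}$$

The functions $\tilde T_h$ and $\tilde W_h$ follow from (6) by the replacements $1/(\mathbf k^2+\varepsilon^2)\to K_0(\varepsilon r)$ and $\hat k/(\mathbf k^2+\varepsilon^2)\to i\varepsilon K_1(\varepsilon r)\,\hat r/r$. The two topologies acquire different phases because the colour charge crosses the gluon field at different points.

### 3.2 Total rates

By Parseval's theorem, the integral over $\mathbf q$ and $\mathbf k$ in (7) equals the integral of $|\tilde{\mathcal A}_h|^2$ over $\mathbf x_b$ and $\mathbf r$. The phases drop out of the square of each topology. In the interference they leave the factor $\cos(\tilde\alpha\Lambda)$, where

$$\Lambda=\ln(x_t^2/x_b^2)$$

is independent of $\lambda$. The sine is odd in $\tilde\alpha$ and is discarded. The helicity sum is $\mathrm{Re}\sum_h\tilde T_h^*\tilde W_h=\kappa\kappa_W\,\bar zm_t^2\,\rho$, with

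$$\rho=(1+z)M^2K_0(\varepsilon_tr)K_0(\varepsilon_Wr)+\bar z\,\varepsilon_t\varepsilon_WK_1(\varepsilon_tr)K_1(\varepsilon_Wr). \tag{10}$$

Expanding the cosine gives our main result,

$$\boxed{\;\frac{d\hat\sigma_{\rm nf}}{dz}=\frac29\,\alpha_s^2\,\sigma_*\,\kappa\kappa_W\,C(z)\;} \tag{11}$$

$$C(z)=\int\frac{d^2\mathbf r}{\pi}\,\rho\int\frac{m_W^2\,d^2\mathbf x_b}{\pi}\,K_0(m_Wx_b)\,K_0(m_Wx_H)\,\Lambda^2 . \tag{12}$$

Every factor in (12) is non-negative. Hence $C(z)>0$ for all $z<1$ and all values of the masses, and the correction always increases the SM rate.

The inner integral vanishes as $r^2$, up to logarithms, when $r\to0$, so $C$ is finite. For $y\neq\kappa_W$ the Born integral has a logarithmic singularity at $r=0$, which reflects the growth of the $Wb\to tH$ amplitude with energy [2]. In that case (11) is obtained with a lower cut on $r$, which can then be removed.

The effect is clearest at $z\to0$. There, in the SM, $T_h=W_h$ and $\mathbf x_H=\mathbf x_b$, so the Born amplitude vanishes identically. However, $\mathbf x_t\neq\mathbf x_b$, and the two terms in (9) no longer cancel once gluons are exchanged.

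For comparison we write the SM Born rate as $d\hat\sigma_{\rm LO}/dz=\sigma_*B(z)$. Without the factor $\Lambda^2$, the inner integral in (12) equals $zm_Wr\,K_1(zm_Wr)$. This gives

$$\begin{aligned}B(z)={}&\frac{\bar z(1+z)^2m_t^2}{\varepsilon_t^2}+\frac{M^4}{\bar zm_t^2\varepsilon_W^2}-2\bar z+\frac{\bar z(\varepsilon_t^2+\varepsilon_W^2)-2(1+z)M^2}{\varepsilon_W^2-\varepsilon_t^2}\ln\frac{\varepsilon_W^2}{\varepsilon_t^2}\\&+2\int\frac{d^2\mathbf r}{\pi}\,\rho\,\big[1-zm_Wr\,K_1(zm_Wr)\big].\end{aligned} \tag{13}$$

To evaluate $C$ we define

$$\varepsilon^2=\varepsilon_t\varepsilon_W,\qquad \eta=\frac{\bar z^2m_W^2}{\varepsilon^2},\qquad A=\frac{(1+z)M^2}{\varepsilon^2},$$

$$G(j)=\frac{A+3\bar z}{4(2j-1)}+\frac{A-\bar z}{4(2j+1)},\qquad \sum_iN_i\,\delta^i=\eta^{-\delta}G(1-\delta).$$

As shown in the appendix, the leading term of $C$ in $m_W^2/\varepsilon^2$ is

$$C_1(z)=\eta\left[2N_3-\tfrac12UN_1+\left(4\zeta_3+\tfrac12V\right)N_0\right], \tag{14}$$

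where $U$ and $V$ are the functions of $z$ given in (28).

We take $m_t=173.3$ GeV, $m_H=125$ GeV, $v=246$ GeV and $\alpha_s=\alpha_s(m_Z)=0.119$ as in [4], together with $m_W=80.4$ GeV. Then $\sigma_*=172$ fb and $\tilde\alpha^2=3.15\times10^{-3}$. Table 1 collects the results.

| $z$ | $\eta$ | $A$ | $U$ | $V$ | $B$ | $C_1$ | $\tilde\alpha^2C_1/B$ |
|---|---|---|---|---|---|---|---|
| 0 | 0.2152 | 1 | 0 | 0 | 0 | 8.40 | – |
| 1/4 | 0.1623 | 1.437 | 2.249 | −5.014 | 0.132 | 5.61 | 13% |
| 1/2 | 0.0966 | 1.927 | 7.687 | −7.212 | 0.354 | 2.85 | 2.5% |
| 3/4 | 0.0312 | 2.323 | 20.24 | 5.379 | 0.85 | 0.76 | 0.3% |

**Table 1.** SM Born rate and non-factorisable correction in the high-energy limit. The expansion in $m_W$ worsens as $z$ grows, so the correction in the last row is only indicative.

The size of the effect does not rest on the truncation (14). The appendix also gives the exact value at $z=0$ and lower bounds on the unexpanded integral:

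$$C(0)=8.14,\qquad C(\tfrac14)>4.3,\qquad C(\tfrac12)>2.28 . \tag{15}$$

Thus (14) is accurate to 3% at $z=0$. The relative correction exceeds 10% at $z=1/4$ and 2% at $z=1/2$.

The function $C$ is bounded and vanishes at $z=1$. Near that endpoint only the $W$ topology survives, and its phase cancels in the rate. This includes the region $\bar z\sim m_H^2/\hat s$, where the same argument applies with the two quark lines exchanged. The integrated SM correction therefore tends to a constant. Simpson's rule applied to table 1 gives the estimate

$$\hat\sigma_{\rm nf}\;\to\;\tilde\alpha^2\sigma_*\int_0^1dz\,C(z)\approx3.3\,\tilde\alpha^2\sigma_*\approx1.8\ \text{fb}. \tag{16}$$

Almost all of this comes from $z<3/4$, where the Born rate is about 37 fb. The relative correction to the total rate is smaller, because the Born term grows like $\ln\hat s$ through the region $z\to1$.

Two uncertainties affect these figures. The scale of $\alpha_s$ is not fixed at this order. Terms suppressed by powers of $m_{tH}^2/\hat s$ are also missing, and they can be important at the LHC, especially at small $z$ where $m_{tH}^2>m_t^2/z$. In VBF the first power correction changes the eikonal result by about 30% [10]. Table 1 should therefore not be read as a set of hadronic $K$ factors.

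### 3.3 Distributions

We now transform (9) back to momentum space. With $a=-i\tilde\alpha$, we write

$$\mathcal A_h=\mathcal A_h^{(0)}+a\,\mathcal A_h^{(1)}+\tfrac12a^2\mathcal A_h^{(2)}+\dots$$

A single propagator $1/R$, with $R=\mathbf Q^2+\Delta$, is turned by the phase into

$$\begin{aligned}F&=\int_0^\infty x\,dx\,J_0(Qx)\,K_0(\sqrt\Delta\,x)\left(\frac{\lambda^2x^2e^{2\gamma_E}}{4}\right)^{a}\\&=\frac{e^{aL}}{R}\,e^{2\gamma_Ea}\,\Gamma(1+a)^2\;{}_2F_1(-a,-a;1;-\xi),\end{aligned} \tag{17}$$

where $\xi=\mathbf Q^2/\Delta$ and $L=\ln(\lambda^2\Delta/R^2)$. The second line follows from the standard Bessel integral and Euler's transformation. Its last three factors multiply to $1+a^2[\pi^2/6+\mathrm{Li}_2(-\xi)]+O(a^3)$.

Let $f_i$, $f_i^S$ and $f_i^V$ be the coefficients of $a^i/i!$ in $RF$, $-R^2\,\partial F/\partial\Delta$ and $-R^2\,\partial F/\partial\mathbf Q^2$. They all equal 1 for $i=0$, and

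$$\begin{aligned}f_1&=L, & f_2&=L^2+\pi^2/3+2\,\mathrm{Li}_2(-\xi),\\ f_1^S&=L+1-\xi, & f_2^S&=f_2+2(1-\xi)L-2(1+\xi)\ln(1+\xi),\\ f_1^V&=L+2, & f_2^V&=f_2+4L+2(1+1/\xi)\ln(1+\xi).\end{aligned} \tag{18}$$

The top topology needs only (17), with $\mathbf Q=\mathbf q$ and $\Delta=m_W^2$. In the $W$ topology the total gluon momentum $\boldsymbol\ell$ shifts both $\mathbf q$ and $\mathbf p_t$. A Feynman parameter $u$ combines the two propagators into $[(\mathbf Q-\boldsymbol\ell)^2+\Delta]^{-2}$, with

$$\mathbf Q=\mathbf p_t+u\,\mathbf p_H,\qquad \Delta=u\,m_W^2+(1-u)\,\varepsilon_W^2+u(1-u)\,\mathbf p_H^2 . \tag{19}$$

The helicity-flip numerator is $\mathbf p_t-\boldsymbol\ell=(\mathbf Q-\boldsymbol\ell)-u\,\mathbf p_H$. The one- and two-loop amplitudes, $i=1,2$, are therefore

$$\begin{aligned}\mathcal A_-^{(i)}&=\frac{T_-\,f_i}{\mathbf q^2+m_W^2}-\kappa_WM^2\int_0^1\frac{du}{R^2}\,f_i^S,\\ \mathcal A_+^{(i)}&=\frac{T_+\,f_i}{\mathbf q^2+m_W^2}-\kappa_W\bar zm_t\int_0^1\frac{du}{R^2}\left(\hat Q\,f_i^V-u\,\hat p_H\,f_i^S\right),\end{aligned} \tag{20}$$

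with (19) used under the integrals. The fully differential correction follows from (7) by the replacement

$$|\mathcal A_h|^2\;\to\;\tilde\alpha^2\left(|\mathcal A_h^{(1)}|^2-\mathrm{Re}\,\mathcal A_h^{(0)*}\mathcal A_h^{(2)}\right). \tag{21}$$

The same formula holds for a light antiquark, since it is even in $\tilde\alpha$. The result for $\bar tH$ follows by CP conjugation.

These expressions pass four checks.

- **Infrared finiteness.** A shift of $\ln\lambda^2$ by $c$ adds $c\mathcal A^{(0)}$ to $\mathcal A^{(1)}$ and $2c\mathcal A^{(1)}+c^2\mathcal A^{(0)}$ to $\mathcal A^{(2)}$. This leaves (21) unchanged.
- **The VBF limit.** For $m_t=0$ and $z\to1$, the functions $-f_1^S$ and $f_2^S$ reproduce the integrands in eq. (9) of [8]. One uses $\ln^2(1+\xi)+2\,\mathrm{Li}_2(\xi/(1+\xi))=-2\,\mathrm{Li}_2(-\xi)$.
- **The dependence on $z$.** For $m_t=0$, the one-loop integrand divided by the Born amplitude contains $(\mathbf p_t^2+zm_W^2)/[(\mathbf p_t-\boldsymbol\ell)^2+zm_W^2]$. Its term linear in $\bar z$ is the next-to-eikonal correction proportional to $\delta_4$ in eq. (3.38) of [10].
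- **The sum rule.** The square of the top topology is multiplied by $-\tilde\alpha^2[\pi^2/3+2\,\mathrm{Li}_2(-\xi)]$, with $\xi=\mathbf q^2/m_W^2$. This integrates to zero with the weight $d\xi/(1+\xi)^2$, as sect. 3.2 requires.

The cancellation of the phases extends to some distributions. Integration over $\mathbf p_t$ at fixed $\mathbf p_H$ and $z$ sets $\mathbf x_t$ equal in the amplitude and its conjugate. The $\kappa_W^2$ term of the Higgs transverse-momentum and rapidity spectra is therefore not corrected. Likewise, integration over $\mathbf q$ at fixed $\mathbf k$ and $z$ sets $\mathbf x_b$ equal, so the $\kappa^2$ and $\tilde\kappa^2$ terms of the $m_{tH}$ spectrum are not corrected.

## 4 Higgs characterisation

We now turn to non-standard couplings. The Born rate at fixed $z$ is a linear combination of $\kappa^2$, $\tilde\kappa^2$, $\kappa_W^2$ and $\kappa\kappa_W$. By (11), only the last coefficient is corrected, and its magnitude decreases.

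In the parametrisation of [4], $\kappa=\kappa_{Htt}\cos\alpha$ and $\tilde\kappa=\kappa_{Att}\sin\alpha$. For the benchmark chosen there, $\kappa_{Htt}=\kappa_W=1$ and $\kappa_{Att}=2/3$, we obtain

$$\frac{d\hat\sigma_{\rm nf}}{dz}(\alpha)=\cos\alpha\;\frac{d\hat\sigma_{\rm nf}^{\rm SM}}{dz}. \tag{22}$$

The correction vanishes for a pseudoscalar coupling and is negative for an inverted one. It is largest and positive at the SM point. A small phase $\alpha$ also weakens the destructive interference, so omitting (22) would shift a rate measurement in the same direction as a non-zero phase.

The sign of $\alpha$ can be determined from an azimuthal asymmetry odd in $\mathbf p_t\times\mathbf p_H$. Such an asymmetry can in general also be generated by rescattering phases [17], so one may ask whether the Glauber phase produces it.

All the functions in (18) are real and even under reflections of the transverse plane. A reflection-odd term in (21) can therefore arise only from the interference of the two topologies for $h=+$. This interference is a real combination of $\kappa_W\mathrm{Re}(y\,\hat k^*\hat p_t)$ and $\kappa_W\mathrm{Re}(y\,\hat k^*\hat p_H)$, whose odd parts are proportional to $\tilde\kappa\kappa_W$. At this order and power, the non-factorisable correction changes the size of a true asymmetry but produces none for $\tilde\kappa=0$. This statement does not cover the absorptive parts of factorisable loops.

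## 5 Summary

We have extended the QCD description of $t$-channel $tH$ production to the non-factorisable NNLO terms, at leading power in the high-energy limit. The one- and two-loop amplitudes are given in (20) for arbitrary masses and for a complex top Yukawa coupling.

The two Born topologies acquire their Glauber phases at different transverse positions. As a result, the rate at fixed $z$ is corrected only through the interference term, by an amount that is positive in the SM and proportional to the cosine of the CP-mixing angle. The strong SM cancellation magnifies the effect to more than 2% at $z=1/2$ and more than 10% at $z=1/4$, well above the few per mille found for the VBF rate.

Colour suppression alone therefore does not justify dropping these terms from a future NNLO calculation. A complete LHC prediction at that order will also need the factorisable two-loop amplitude and the finite-energy corrections to our result.

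## Appendix: evaluation of the rate integrals

**Moments of $\rho$.** The function $\ln K_\nu(x)$ is convex in $x$ and concave in $\ln x$. Hence

$$K_\nu^2(\bar\varepsilon r)\le K_\nu(\varepsilon_tr)K_\nu(\varepsilon_Wr)\le K_\nu^2(\varepsilon r),\qquad \bar\varepsilon=\tfrac12(\varepsilon_t+\varepsilon_W).$$

For our masses and $z\le3/4$, $\bar\varepsilon$ exceeds $\varepsilon$ by less than 0.12%. The inner integral in (12), divided by $r^2$, decreases with $r$, so the two bounds give values of $C$ within a factor $(\bar\varepsilon/\varepsilon)^4$. We may thus set $\rho=\varepsilon^2[AK_0^2(\varepsilon r)+\bar zK_1^2(\varepsilon r)]$ with an error below 0.5%, and with no error at $z=0$. Then

$$\mu(j)\equiv\int\frac{d^2\mathbf r}{\pi}\,\rho\left(\frac{\varepsilon r}{2}\right)^{2j}=\frac{\Gamma(1+j)^4}{\Gamma(2+2j)}\left[A+\bar z\,\frac{1+j}{j}\right]. \tag{23}$$

With $\eta'=z^2m_W^2/\varepsilon^2$, the series for $K_1$ gives the last term of (13) as

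$$2\sum_{n\ge1}\frac{\eta'^{\,n}}{n!\,(n-1)!}\Big\{\big[\psi(n)+\psi(n+1)-\ln\eta'\big]\mu(n)-\mu'(n)\Big\}.$$

**Mellin representation.** Since $(x\partial_x)^2K_0=x^2K_0>0$, the function $K_0$ is convex in $\ln x$. Therefore

$$K_0(m_Wx_H)\ge K_0(m_Wx_b)-m_Wx_b\,K_1(m_Wx_b)\ln(x_H/x_b). \tag{24}$$

Inserting the right-hand side in (12) defines a lower bound $C_-\le C$. The two are equal at $z=0$. In general they differ at order $m_W^4$, up to logarithms.

In complex notation, put $x_b=-\bar z\,r\,w$ and $\tau=z/\bar z$. Then $\Lambda=\ln|1-1/w|^2$ and $|x_H/x_b|=|1+\tau/w|$. The angular average of $\Lambda^2$ is $2\,\mathrm{Li}_2(|w|^{-2})$ for $|w|>1$, and $\ln^2|w|^2+2\,\mathrm{Li}_2(|w|^2)$ for $|w|<1$. Integrating term by term gives

$$\int\frac{d^2w}{\pi}\,|w|^{2j-2}\Lambda^2=\frac{2\chi(j)}{j^2},\qquad \chi(j)=2\psi(1)-\psi(j)-\psi(1-j).$$

We combine this with (23), with $\int_0^\infty dx^2\,x^{-2j}K_0^2=4^{-j}\Gamma(1-j)^4/\Gamma(2-2j)$, and with $-2xK_0K_1=x\partial_xK_0^2$. For $0<\mathrm{Re}\,j<1$ the result is

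$$C_-=\int\frac{dj}{2\pi i}\,\eta^j\,\Pi(j)\left[\frac{2\chi(j)}{j^2}+\frac{j-1}{2}\,\mathcal H(j)\right], \tag{25}$$

$$\Pi(j)=-\frac{\pi^3j^2\cos\pi j}{\sin^3\pi j}\,G(j),\qquad \mathcal H(j)=\int\frac{d^2w}{\pi}\,|w|^{2j-2}\Lambda^2\ln\Big|1+\frac\tau w\Big|^2 .$$

Near $j=n+\delta$ we have $\pi^3\cos\pi j/\sin^3\pi j=\delta^{-3}+O(\delta)$ and

$$\chi=-\frac1\delta-2\sum_{i=1}^{n-1}\frac1{i+\delta}+2\zeta_3\delta^2+O(\delta^4).$$

Moving the contour to the right, the pole at $j=1$ gives (14), with $U=\mathcal H(1)$ and $V=\mathcal H'(1)+2\mathcal H(1)$. The complete $\chi$ term is

$$2\sum_{n\ge1}\eta^n\,[\delta^2]\Big\{\eta^\delta\,\chi(n+\delta)\,G(n+\delta)\Big\}, \tag{26}$$

where $[\delta^2]$ extracts the coefficient of $\delta^2$. The terms with $n\ge2$ add up to $-0.26$, $-0.16$ and $-0.07$ at $z=0$, $1/4$ and $1/2$. Since $\mathcal H=0$ at $z=0$, this gives $C(0)=8.14$.

**The functions $U$ and $V$.** We continue $t=-\tau$ to the complex plane and use single-valued polylogarithms [18], with $L_0=\ln|t|^2$ and $L_1=\ln|1-t|^2$. Through weight three they obey $\partial L_{c\,\sigma}=L_\sigma/(t-c)$ and $\bar\partial L_{\sigma c}=L_\sigma/(\bar t-c)$, for a word $\sigma$ and $c=0,1$.

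Since $\partial\bar\partial\ln|t-w|^2=\pi\delta^2(t-w)$, the definitions of $U$ and $V$ imply

$$\partial\bar\partial U=\Lambda^2,\qquad \partial\bar\partial V=(L_0+2)\Lambda^2,\qquad \Lambda=L_1-L_0 .$$

Both functions are continuous, vanish at $t=0$ and grow only logarithmically. By Liouville's theorem these properties determine them. Differentiation shows that the solutions are

$$\begin{aligned}U&=|t|^2\Lambda^2-4\,\mathrm{Re}\big[\bar t\,(L_{11}-L_{10})\big]+2L_{11},\\ V&=|t|^2L_0\Lambda^2-4\,\mathrm{Re}\big[\bar t\,(L_{101}+L_{110}-2L_{100}+2\zeta_3)\big]+2L_{101},\end{aligned} \tag{27}$$

where the constant $2\zeta_3$ removes the linear growth at infinity. At $t=-\tau$, with $l_0=\ln\tau$, $l_1=\ln(1+\tau)$ and all polylogarithms evaluated at $-\tau$, they become

$$\begin{aligned}U&=4\big[(1+\tau)\,l_1-\tau\,l_0\big]^2,\\ V&=8\tau^2l_0(l_1-l_0)^2+4l_0l_1^2-8S_{1,2}\\&\quad+4\tau\big[3l_0l_1^2-4l_0^2l_1-4l_0\mathrm{Li}_2+4\,\mathrm{Li}_3-2S_{1,2}+2\zeta_3\big].\end{aligned} \tag{28}$$

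Here $S_{1,2}(x)=\sum_{n\ge2}h_{n-1}x^n/n^2$ is the Nielsen polylogarithm, and $h_n$ are the harmonic numbers. At $z=1/2$ one finds $U=16\ln^22$ and $V=-6\zeta_3$.

**Lower bounds.** Let $z\le1/2$, so that $\tau\le1$. It remains to bound the $\mathcal H$ term of (25) on the line $j=3/2+i\nu$. Let $\Omega$ be the angular average of $\Lambda^2\ln|1+\tau/w|^2$. Replacing each Fourier coefficient of the logarithms by an upper bound on its modulus gives

$$|\Omega|\le\begin{cases}12\,S_{1,2}(|w|^{-2}), & |w|>1,\\[2pt] -\langle\Lambda^2\rangle\ln|w|^2+4\ln^2\big(|w|-|w|^2\big), & |w|<1.\end{cases}$$

Thus $\mathcal H$ is analytic for $0<\mathrm{Re}\,j<2$. On our line, the three terms integrate to less than $9$, $1.6$ and $15$, so $|\mathcal H|<26$.

On the same line $|j|^2/|4j^2-1|\le9/32$. At $z=1/4$ and $z=1/2$ we also have $A+5\bar z/3<2.8$. It follows that

$$|\Pi(j)|\le0.79\,\pi^3\,|j|\,\frac{|\sinh\pi\nu|}{\cosh^3\pi\nu}.$$

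The weight $|\sinh\pi\nu|/\cosh^3\pi\nu$ has integral $1/\pi$ and mean square $\langle\nu^2\rangle=2\ln2/\pi^2$. The Cauchy–Schwarz inequality then gives $\langle|j|\,|j-1|\rangle<0.97$. The remainder is therefore smaller in modulus than

$$0.79\times\frac\pi2\times\frac{0.97}{2}\times26\;\eta^{3/2}<16\,\eta^{3/2}.$$

This equals $1.05$ at $z=1/4$ and $0.48$ at $z=1/2$. We subtract it from $C_1$, add the $n\ge2$ terms of (26), and allow 0.5% for the replacement of $\varepsilon_t$ and $\varepsilon_W$ by $\varepsilon$. This gives the inequalities in (15).
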